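\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\QVH}{\mathcal{QVH}}

\begin{document}
\title[Conjugacy separability of one-relator groups with torsion]{A short proof that one-relator groups with torsion are conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Minasyan and Zalesskii that one-relator groups with torsion are hereditarily conjugacy separable. Starting from Wise's work, we treat elements of infinite order by counting hyperplanes modulo $2$, and elements of finite order by taking a $p$-th power in an extension with finite kernel. Conjugacy separability is not assumed for any other class of groups.
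\end{abstract}
\maketitle

\section{Introduction}
A group is \emph{conjugacy separable} if two of its elements are conjugate whenever their images are conjugate in all finite quotients. It is \emph{hereditarily conjugacy separable} if all of its finite index subgroups have this property. Wise \cite{Wise} showed that one-relator groups with torsion are virtually compact special, and hence residually finite. Building on this, Minasyan and Zalesskii \cite{MZ1} answered a question of C.Y.~Tang as follows.

\begin{thm}\label{thm:main}
Every one-relator group with torsion is hereditarily conjugacy separable.
\end{thm}

The proof in \cite{MZ1} rests on Minasyan's theorem \cite{M-RAAG} that right angled Artin groups are hereditarily conjugacy separable. Torsion is handled there by induction along the Magnus--Moldavanskii hierarchy, using conjugacy separability of virtually free groups and a condition on centralizers in finite quotients. A second proof \cite{MZ2} covers all virtually compact special hyperbolic groups. It keeps the theorem from \cite{M-RAAG}, and replaces the hierarchy by cohomological goodness and a theorem of Brown on cohomology above the virtual cohomological dimension. That method is developed further in \cite{BZ}.

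The purpose of this note is to give a direct proof which needs none of these tools. We determine the elements of the profinite completion $\widehat G$ that can conjugate one element of $G$ to another. Throughout, a bar denotes closure in the profinite completion.

\begin{thm}\label{thm:conj}
Let $G$ be a finitely generated one-relator group with torsion, let $x\in G\setminus\{1\}$ and let $\gamma\in\widehat G$. If $\gamma x\gamma^{-1}\in G$ then $\gamma\in G\,\ov{\gen x}$.
\end{thm}

Theorem \ref{thm:main} follows in a few lines, together with the next statement, which includes \cite[Cor.~1.2]{MZ1}.

\begin{cor}\label{cor:sep}
In a finitely generated one-relator group with torsion, every separable subgroup is conjugacy separable. In particular, this applies to quasiconvex subgroups.
\end{cor}

Both statements can also be extracted from \cite{MZ1} and \cite{M-RAAG}; our contribution is the proof. As in the earlier proofs, the deep input is Wise's work. Besides it we use Lyndon's identity theorem and standard facts about quasiconvex subgroups and cube complexes, all stated in Section \ref{sec:backgr}.

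Several of the ideas have precedents. Wilton \cite{Wilton} distinguishes conjugacy classes in surface groups by homomorphisms from finite index subgroups to cyclic groups; we use the familiar mod $2$ intersection number with a hyperplane for the same purpose. Lemma \ref{lem:inter} is a coset form of a result of Minasyan \cite{M-WZ}. Our calculation with torsion elements is an explicit degree two version of the idea, used in \cite{MZ2,BZ}, that cohomology tells finite subgroups apart. The link between cohomology of $\widehat G$ and extensions with finite kernel goes back to Serre \cite[I.2.6]{Serre}.

\section{Background on one-relator groups and cube complexes}\label{sec:backgr}
Let
\[G=\langle S \,\|\, W^n\rangle=F/R,\]
where $F$ is the free group on a finite set $S$, $n\ge 2$, the non-empty cyclically reduced word $W$ is not a proper power, and $R$ is the normal closure of $W^n$ in $F$. (Infinite $S$ is dealt with in Remark \ref{rem:inf}.) Write $w$ for the image of $W$ in $G$, and set $C=\gen w$.

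The group $C$ has order $n$, and each element of finite order in $G$ is conjugate into $C$ \cite[IV.5.2]{LS}. The conjugation action of $F$ makes $R/[R,R]$ a left $G$-module. \emph{Lyndon's identity theorem} \cite{Lyndon} says that there is an isomorphism of $G$-modules
\begin{equation}\label{eq:Lyndon}
R/[R,R]\cong \Z[G/C]
\end{equation}
taking the class of $W^n$ to the coset $C$.

By Newman's spelling theorem \cite[IV.5.5]{LS}, $G$ is hyperbolic. By \cite[Cor.~19.2]{Wise} it is \emph{virtually compact special}: some finite index subgroup, which we may take to be normal, is the fundamental group of a compact special cube complex. The theorem behind this result is \cite[Thm.~13.3]{Wise}, which states that a hyperbolic group is virtually compact special if and only if it belongs to $\QVH$. Here $\QVH$ is the smallest class of hyperbolic groups that contains the trivial group and contains a hyperbolic group $A$ in each of the following situations:
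\begin{itemize}
\item $A$ has a finite index subgroup in $\QVH$;
\item $A$ is an amalgamated product or an HNN-extension of groups from $\QVH$, over a finitely generated subgroup that is quasi-isometrically embedded in $A$.
\end{itemize}

Now let $A$ be any hyperbolic group. Cyclic subgroups of $A$ are quasiconvex, and so are conjugates, finite intersections and finite index subgroups of quasiconvex subgroups (see \cite[III.$\Gamma$]{BH}). We need three further facts.

\begin{itemize}
\item[(A)] If $A$ is virtually compact special and $H,K\leqslant A$ are quasiconvex, then $HK$ is \emph{separable}, that is, closed in the profinite topology of $A$. In particular, $A$ is residually finite. This is \cite[Cor.~7.4, Lemma~7.5]{HW} for a single subgroup, and then \cite[Thm.~1.1]{M-GFERF} for products.

\item[(B)] A quasiconvex subgroup $H\leqslant A$ has finite height \cite{GMRS}: there is $m$ such that $\bigcap_{k=0}^m a_kHa_k^{-1}$ is finite whenever the cosets $a_0H,\dots,a_mH$ are pairwise distinct.

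\item[(C)] Suppose that $A$ acts freely and cocompactly on a CAT($0$) cube complex $X$. After one cubical subdivision of $X$, each non-trivial element of $A$ has an \emph{axis}, that is, a bi-infinite combinatorial geodesic on which it acts as a non-trivial translation \cite{Haglund}. Hyperplanes are convex, and a combinatorial geodesic crosses each of them at most once \cite{Sageev}. The stabilizer of a hyperplane acts cocompactly on it, and so is quasiconvex.
\end{itemize}

\section{Three auxiliary facts}
We regard a residually finite group $A$ as a subgroup of $\widehat A$, and write $N\lhd_f A$ if $N$ is a normal subgroup of finite index. For such $N$ the subgroup $\ov N\cong\widehat N$ is open and $\ov N\cap A=N$. For subsets $Y,Z\subseteq A$ we have $\ov{YZ}=\ov Y\,\ov Z$ and $\ov Y=\bigcap_N Y\ov N$, where it is enough to let $N\lhd_f A$ run over all sufficiently small subgroups. The subset $Y$ is separable exactly when $\ov Y\cap A=Y$.

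\begin{lemma}\label{lem:ext}
If a group $\Gamma$ maps onto $G$ with finite kernel, then $\Gamma$ is residually finite.
\end{lemma}

\begin{proof}
An epimorphism with finite kernel onto a finitely generated group is a quasi-isometry. So each operation in the definition of $\QVH$ lifts to the full preimages, and the preimage of the trivial group, being finite, lies in $\QVH$. Thus $G\in\QVH$ implies $\Gamma\in\QVH$. Hence $\Gamma$ is hyperbolic and virtually compact special, and (A) applies.
\end{proof}

\begin{lemma}[cf. {\cite[Thm.~1.1]{M-WZ}}]\label{lem:inter}
Let $H$ and $K$ be quasiconvex subgroups of a virtually compact special hyperbolic group $L$. Then $L\ov H\cap L\ov K\subseteq L\,\ov{H\cap K}$ in $\widehat L$.
\end{lemma}

\begin{proof}
Suppose that $\delta\in a\ov H\cap b\ov K$, where $a,b\in L$. Given $N\lhd_f L$, choose $c\in aH\cap\delta\ov N$. Then $c^{-1}\delta\in\ov H\cap\ov N=\ov{H\cap N}$ and $\delta^{-1}b\in\ov K$, so by (A)
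\[c^{-1}b\in \ov{(H\cap N)K}\cap L=(H\cap N)K.\]
Hence $ch\in bK$ for some $h\in H\cap N$, and this element $ch$ lies in $aH\cap bK\cap\delta\ov N$. As $N$ was arbitrary, $\delta$ is in the closure of $aH\cap bK$, which is a left coset of $H\cap K$.
\end{proof}

For vertices $a,b$ of a CAT($0$) cube complex, let $\Omega(a,b)$ be the finite set of hyperplanes separating $a$ from $b$. These are the hyperplanes crossed by any combinatorial geodesic from $a$ to $b$.

\begin{lemma}\label{lem:parity}
Let a group $E$ act on a CAT($0$) cube complex, and let $U$ be an $E$-invariant set of hyperplanes. Then the formula
\[\varphi(h)=|U\cap\Omega(a,ha)| \bmod 2\]
defines a homomorphism $\varphi:E\to\Z/2$ that does not depend on the vertex $a$.
\end{lemma}

\begin{proof}
Put $d(a,b)=|U\cap\Omega(a,b)| \bmod 2$. This function is symmetric and $E$-invariant. Also $d(a,c)=d(a,b)+d(b,c)$, because $\Omega(a,c)$ is the symmetric difference of $\Omega(a,b)$ and $\Omega(b,c)$. Therefore
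\[d(b,hb)=d(b,a)+d(a,ha)+d(ha,hb)=d(a,ha)\]
and $d(a,hh'a)=d(a,ha)+d(a,h'a)$ for all $h,h'\in E$.
\end{proof}

\section{Proofs}
\begin{proof}[Proof of Theorem \ref{thm:conj}]
Set $y=\gamma x\gamma^{-1}\in G$. We are free to multiply $\gamma$ on the left by an element of $G$, conjugating $y$ accordingly. We may also replace $x$ and $y$ by $x^k$ and $y^k$, provided that $x^k\ne1$.

\medskip
\noindent\emph{Case 1: $x$ has infinite order.}
Let $L\lhd_f G$ be the fundamental group of a compact special cube complex, and let $X$ be the subdivided universal cover. Since $\widehat G=G\ov L$, the two reductions above allow us to assume that $\gamma\in\ov L=\widehat L$ and $x,y\in L$.

Take a vertex $v$ on an axis of $x$ in $X$. Let $\omega$ be the hyperplane dual to the first edge of the segment of the axis from $v$ to $xv$, and let $H$ be the stabilizer of $\omega$ in $L$. No hyperplane is crossed twice by the axis, so
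\begin{equation}\label{eq:once}
x^k\omega\in\Omega(v,xv)\quad\text{if and only if}\quad k=0 .
\end{equation}
In particular, the cosets $x^kH$, $k\in\Z$, are pairwise distinct.

\smallskip
\textbf{Claim I:} $\gamma\in L\,\ov H\,\ov{\gen x}$.

For $z\in L$, the set $T_z=\{t\in L\mid t\omega\in\Omega(v,zv)\}$ is a finite union of left cosets of $H$. By \eqref{eq:once} we have $T_x\cap\gen xH=H$. The double coset $\gen xH$ is separable by (A), so $T_x\cap N\gen xH=H$ for all sufficiently small $N\lhd_f L$. Fix such an $N$, and apply Lemma \ref{lem:parity} to $E=N\gen x$ and $U=E\omega$. By the choice of $N$ we have $U\cap\Omega(v,xv)=\{\omega\}$, so $\varphi(x)=1$.

Choose $N_1\lhd_f L$ contained in $N\cap\ker\varphi$, and choose $g\in L\cap\gamma\ov{N_1}$. Then $g^{-1}yg\in xN_1\subseteq E$, and hence $\varphi(g^{-1}yg)=1$. Computing this value at the vertex $g^{-1}v$, we see that $U$ meets
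\[\Omega(g^{-1}v,\,g^{-1}yv)=g^{-1}\Omega(v,yv).\]
In other words, $gu\in T_y$ for some $u\in E$. It follows that $\gamma\in T_y\gen x\ov N$. This holds for all sufficiently small $N$, so
\[\gamma\in\ov{T_y\gen x}=T_y\,\ov H\,\ov{\gen x},\]
which proves Claim I.

Write $\gamma=t\delta\zeta$, where $t\in L$, $\delta\in\ov H$ and $\zeta\in\ov{\gen x}$. The following claim finishes Case~1.

\smallskip
\textbf{Claim II:} $\delta\in L$.

As $\zeta$ commutes with $x$, the element $y_1=\delta x\delta^{-1}=t^{-1}yt$ belongs to $L$. So for every integer $k$ we have
\[\delta=y_1^k\,\delta\, x^{-k}=(y_1^kx^{-k})(x^k\delta x^{-k})\in L\,\ov{x^kHx^{-k}}.\]
Repeated use of Lemma \ref{lem:inter} gives $\delta\in L\,\ov{H_m}$ for every $m\ge 0$, where $H_m=\bigcap_{k=0}^m x^kHx^{-k}$. By (B), some $H_m$ is finite. Then $\ov{H_m}=H_m$, and $\delta\in L$.

\medskip
\noindent\emph{Case 2: $x$ has finite order.}
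We shall prove that $\gamma\in G$. Passing to powers, we can suppose that $x$ and $y$ have prime order $p$. Both are conjugate into $C$, so after multiplying $\gamma$ on the left and on the right by elements of $G$ we can suppose that they lie in $C$. Passing to powers once more, we arrive at
\[x=w^{n/p}\quad\text{and}\quad y=x^j,\quad\text{where } p\nmid j .\]
It now suffices to show that $\gamma\in C\ov N$ for each $N\lhd_f G$, since then $\gamma\in\ov C=C$.

Let $M=\Fp[G/NC]$ be the finite permutation module on the left cosets of $NC$, and let $e\in M$ be the basis vector corresponding to the coset $NC$. By \eqref{eq:Lyndon}, there is an $F$-equivariant epimorphism $R\to M$ sending $W^n$ to $e$. Its kernel is normal in $F$, and the quotient $\Gamma$ of $F$ by this kernel is an extension
\[1\to M\to\Gamma\xrightarrow{\ \pi\ }G\to1\]
in which conjugation induces the given action of $G$ on $M$. The image $u\in\Gamma$ of $W^{n/p}$ satisfies $\pi(u)=x$ and $u^p=e$.

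By Lemma \ref{lem:ext}, there is $D\lhd_f\Gamma$ with $D\cap M$ trivial and $\pi(D)\subseteq N$. Choose $g\in\Gamma$ with $\pi(g)\in\gamma\,\ov{\pi(D)}$. Then $\pi(gug^{-1})\in x^j\pi(D)$, so
\[gug^{-1}\equiv m\,u^j \pmod D\]
for some $m\in M$. Raise this congruence to the $p$-th power. Both sides now lie in $M$, so they are equal. In additive notation the equality reads
\begin{equation}\label{eq:power}
\pi(g)\cdot e=\sum_{i=0}^{p-1}x^{ij}\cdot m+je .
\end{equation}
The element $x$ permutes the basis of $M$ and fixes $e$. So $e$ has the same coefficient in each of the $p$ vectors $x^{ij}\cdot m$, and its coefficient in their sum is zero. By \eqref{eq:power}, the coefficient of $e$ in the basis vector $\pi(g)\cdot e$ is $j\neq0$ in $\Fp$. This forces $\pi(g)\cdot e=e$, that is, $\pi(g)\in NC$. Therefore $\gamma\in C\ov N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:sep}]
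Let $P$ be a separable subgroup of $G$. This covers finite index subgroups and, by (A), quasiconvex subgroups. Suppose that $x,y\in P$ have conjugate images in every finite quotient of $P$. In particular, they are conjugate in $PN/N$ for every $N\lhd_f G$. By compactness, $y=\gamma x\gamma^{-1}$ for some $\gamma\in\ov P\leqslant\widehat G$.

If $x=1$ then $y=1$. Otherwise Theorem \ref{thm:conj} gives $\gamma=g\zeta$ with $g\in G$ and $\zeta\in\ov{\gen x}\subseteq\ov P$. Then $g=\gamma\zeta^{-1}\in\ov P\cap G=P$, and $y=gxg^{-1}$ because $\zeta$ commutes with $x$. Thus $P$ is conjugacy separable.
\end{proof}

\begin{rem}\label{rem:inf}
Theorem \ref{thm:main} for an infinite set $S$ reduces to the finite case. Let $P\leqslant G$ have finite index, and let $x,y\in P$ be non-conjugate in $P$. Finitely many letters of $S$ generate a free factor $G_0$ of $G$ that contains $x$ and $y$ and is a one-relator group with torsion. Some finite quotient of $P\cap G_0$ distinguishes the conjugacy classes of $x$ and $y$. By the Kurosh subgroup theorem $P\cap G_0$ is a free factor, and hence a retract, of $P$. So this quotient map extends to $P$.
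\end{rem}

\end{document}
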